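\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\dH}{\partial\mathbf{H}}
\newcommand{\oH}{\overline{\mathbf{H}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\dM}{\partial\overline{M}}
\newcommand{\intN}{\mathring{N}}
\newcommand{\Dsl}{\slashed{D}}
\newcommand{\Cr}{C^*_r(\Gamma)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dol}{[\bar\partial]}
\DeclareMathOperator{\Dom}{Dom}
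\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The $K$-homology of Bianchi groups]{The Dolbeault operator and the $K$-homology of Bianchi groups as a Hecke module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesland and \c{S}eng\"un used explicit unbounded Fredholm modules to identify the first cohomology of a torsion-free Bianchi group, Hecke equivariantly, with $K$-homology groups of its reduced $C^*$-algebra and of its hyperbolic manifold, and to identify two copies of it with the odd $K$-homology of its boundary crossed product. We give a short proof. The Dolbeault operator of the boundary sphere splits the Gysin sequence compatibly with all Hecke operators, and the outer terms of the sequence are determined by index pairings. The analysis reduces to one estimate for Dirac--Schr\"odinger operators. The Dolbeault splitting also replaces a step of the original argument which, as we show, cannot hold as stated.
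\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a \emph{Bianchi group} we mean a torsion-free subgroup $\Gamma$ of finite index in $\mathrm{PSL}_2(\mathcal O)$, where $\mathcal O$ is an imaginary quadratic ring of integers. Its commensurator in $\mathrm{PSL}_2(\C)$ gives Hecke operators on $H^1(\Gamma,\Z)$. Mesland and \c{S}eng\"un \cite{MS1} found the same Hecke module in the $K$-homology of three $C^*$-algebras: $\Cr$, the algebra $C_0(M)$ of the hyperbolic manifold $M$, and the boundary crossed product. Their main result, Theorem E of \cite{MS1}, describes the odd $K$-homology of the third algebra by explicit cycles. It rests on their Theorems A--D. We prove all five theorems without using the results of \cite{MS1}, from which we take only definitions.

The idea is as follows. Multiplication by a class that is equivariant for the commensurator commutes with Hecke operators. The Dolbeault operator on $\mathbf P^1(\C)$ defines such a class, and it has index one. It therefore splits the Gysin sequence as a sequence of Hecke modules. The two outer groups are then computed by pairing with $K$-theory.

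\subsection*{Description of results and plan of the paper}
Let $\h$ be the ball model of hyperbolic $n$-space, $n\geq 2$, with boundary $\dH$ and closure $\oH$. Put $G=\mathrm{Isom}(\h)$ and $\rho(x)=d(0,x)$. Throughout, $\Gamma\subset G$ is discrete and torsion-free, $M=\Gamma\backslash\h$ and $A=C(\dH)\rtimes\Gamma$. The boundary action is amenable, so $A$ is both the full and the reduced crossed product. Homology has integer coefficients, and $\sigma$ always denotes a grading operator. We keep the lettering of \cite{MS1}.

\begin{main}
The Gysin sequence
\begin{multline*}
0\to K^1(C_0(M))\xrightarrow{\partial}K^0(A)\xrightarrow{i^*}K^0(\Cr)\\
\to K^0(C_0(M))\xrightarrow{\partial}K^1(A)\xrightarrow{i^*}K^1(\Cr)\to0
\end{multline*}
is exact and Hecke equivariant. Here $i\colon\Cr\to A$ is the inclusion.
\end{main}

On $\ell^2(\Z)$ put $z\delta_k=\delta_{k+1}$ and $L\delta_k=-k\delta_k$. For $c\in H^1(\Gamma)=\Hom(\Gamma,\Z)$, the operator $L$ and the representation $\gamma\mapsto z^{c(\gamma)}$ define a class $a(c)\in KK_1^\Gamma(\C,\C)\cong K^1(\Cr)$.

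\begin{main}
For $c$ surjective and $0<s<1$, the operator $D_{c,s}$ of \cite{MS1}, recalled in Section \ref{sec:group}, defines a $(1-s)$-unbounded Fredholm module over $\Cr$ with class $a(c)$. For a Bianchi group, the maps
\[H^1(\Gamma)\to K^1(\Cr),\ c\mapsto a(c),\qquad H_1(\Gamma)\to K_1(\Cr),\ [\gamma]\mapsto[u_\gamma]\]
are Hecke equivariant isomorphisms, and $\langle[u_\gamma],a(c)\rangle=c(\gamma)$.
\end{main}

For a Bianchi group let $\oM$ be the Borel--Serre compactification of $M$. Lefschetz duality gives $H_2(\oM,\dM)\cong H^1(\Gamma)$.

\begin{main}
For a Bianchi group, sending a properly embedded oriented surface $(N,\partial N)\subset(\oM,\dM)$ to the class of the Dirac operator $\Dsl_{\intN}$ of its interior defines a Hecke equivariant isomorphism $H_2(\oM,\dM)\to K^0(C_0(M))$.
\end{main}

The harmonic measures $\nu_x$ on $\dH$ give a Hilbert $C_0(\h)$-module $L^2(T_1\h,\nu_x)$. It carries a hypersingular integral operator $\Delta$ and a projection $p$, recalled in Section \ref{sec:ext}.

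\begin{main}
The operator $S=-\Delta+(2p-1)\rho$ makes $L^2(T_1\h,\nu_x)$ a $G$-equivariant unbounded Kasparov module, which represents the extension
\begin{equation}\tag{$\star$}\label{ext}
0\to C_0(\h)\to C(\oH)\to C(\dH)\to0.
\end{equation}
\end{main}

For $n=3$ let $\eth=\bar\partial+\bar\partial^*$ be the Dolbeault operator of the round sphere $\dH=\mathbf P^1(\C)$. The main theorem is the following.

\begin{main}
\textup{(1)} Every class $a(c)$ extends to $A$, that is, it lies in the image of $i^*$. For a Bianchi group it is the class of the restriction to $\Cr$ of the spectral triple
\[\big(A,\ \ell^2(\Z)\otimes L^2(\wedge^{0,*}\dH),\ Q_c=L\otimes\sigma+1\otimes\sgn(\eth)\log(1+\eth^2)\big).\]

\textup{(2)} For a properly embedded spin$^c$ hypersurface $\intN\subset M$, the triple
\[\big(A,\ L^2(T_1\h)\otimes_{C_0(M)}L^2(\intN,\cS),\ Q_N=S\otimes\sigma+1\otimes_\nabla\Dsl_{\intN}\big)\]
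is a spectral triple representing the Kasparov product $\partial[\Dsl_{\intN}]$.

\textup{(3)} For a Bianchi group, $(c,[N])\mapsto[Q_c]+[Q_N]$ is a Hecke equivariant isomorphism
\[H^1(\Gamma)\oplus H_2(\oM,\dM)\xrightarrow{\ \sim\ }K^1(A).\]
\end{main}

Part (1), and with it the cycle used for $c$ in part (3), is the one place where our statement differs from \cite{MS1}. The last theorem of Section 4 there asserts that the module of $D_{c,s}$ itself extends to $A$, with $C(\dH)$ commuting with $D_{c,s}$. The proof lets $C(\dH)$ act by step functions, which do not preserve the domain of the operator. Proposition \ref{nogo} shows that for Bianchi groups no commuting extension exists. We therefore extend the \emph{class} of $D_{c,s}$. For Bianchi groups we do this by the explicit operator $Q_c$, which also gives the Hecke equivariance of the splitting. We do not decide whether $D_{c,s}$ itself has an extension with non-zero commutators.

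Section \ref{sec:prelude} collects the general tools, and Sections \ref{sec:hecke}--\ref{sec:boundary} prove the theorems in order. The only deep input is that Kasparov's $\gamma$-element equals $1$, on which \cite{MS1} also relies. We need no geometric $K$-homology or bordism, no internal product over $C^*_r(\ker c)$, no formulas for derivatives of the Poisson kernel, and no comparison of the Dirac operators of $\intN$ and $M$.

\subsection*{Earlier work}
The Gysin sequence and its relation to the Euler class are due to Emerson and Meyer \cite{EM}; for $K$-homology see Emerson and Nica \cite{EN}. The closest later work is \cite{MS2}. It proves Hecke equivariance of maps in $KK$-theory in general, and Lemma \ref{natural} is a case of this. It also computes the pairing of $\Dsl_{\intN}$ with line bundles, as a complement to Theorem C. We use that pairing to prove Theorem C. The isomorphism $[\gamma]\mapsto[u_\gamma]$ goes back to \cite{Ma,BMV}.

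Splitting by a Dolbeault operator of index one is Atiyah's device \cite{At}. Conformally invariant cycles on the boundary sphere appear in \cite{Ka84,Lo}, and logarithmic dampening comes from \cite{GMR}, see also \cite{MR}. Lemma \ref{DS} is an elementary case of the theory in \cite{KL,vdD}; related triples on crossed products are studied in \cite{DGL}. The operator $S$ and the commutator estimates in Lemma \ref{harmonic} originate in \cite{MS1}; for more on $\Delta$ see \cite{GM}.

\section{Prelude: the $\gamma$-element and Dirac--Schr\"odinger operators}\label{sec:prelude}

For a separable $\Gamma$-algebra $B$ write $K^*_\Gamma(B)=KK^\Gamma_*(B,\C)$. This is the $K$-homology of the full crossed product. Let $\gamma_\h\in KK^\Gamma(\C,\C)$ be the product of the dual Dirac and Dirac elements of $\h$ \cite{Ka88}.

\begin{theorem}[\cite{Ka84,Ka88,HK,MN}]\label{gamma}
We have $\gamma_\h=1$. Consequently, an element of $KK^\Gamma(B,B')$ is invertible as soon as it is invertible in $KK(B,B')$, and the assembly map $K_*(B\Gamma)\to K_*(\Cr)$ is an isomorphism.
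\end{theorem}

Put $\cP=C_0(T\h)$. By Bott periodicity and Theorem \ref{gamma}, the Dirac class of the almost complex manifold $T\h$ is invertible in $KK^\Gamma(\cP,\C)$. By descent, $C^*(\Gamma)$ and $\Cr$ are compatibly $KK$-equivalent to $C_0(TM)$. So $K^*(\Cr)=K^*_\Gamma(\C)$, and $\Cr$ satisfies the universal coefficient theorem (UCT) of \cite{RS}.

We use two standard facts about unbounded cycles. First, the exterior product of an odd cycle with operator $L$ and an even cycle with operator $D$ has operator $L\otimes\sigma+1\otimes D$ \cite{BJ}. Second, we use Kucerovsky's criterion \cite[Theorem 13]{Ku}. A cycle $(E\otimes_B\cK,Q)$ represents the product of $(E,D_1)$ and $(\cK,D_2)$ if the following conditions hold, where $W=D_1\otimes1$ and $C_\zeta\psi=\zeta\otimes\psi$.
\begin{itemize}
\item[(i)] For $\zeta$ in a dense subspace of $E$, the graded commutator of $Q\oplus D_2$ with $\left(\begin{smallmatrix}0&C_\zeta\\ C_\zeta^*&0\end{smallmatrix}\right)$ is bounded.
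\item[(ii)] $\Dom Q\subset\Dom W$, and $\re\langle W\psi,Q\psi\rangle\geq-C\|\psi\|^2$ on $\Dom Q$.
\end{itemize}

Let $\Sigma$ be a submanifold of $\h$ that is closed as a subset. Let $\Dsl$ be the Dirac operator of a graded Clifford bundle $\cS\to\Sigma$, and let $\Lambda$ be a self-adjoint operator with compact resolvent on a Hilbert space $\cH$. Both act on $L^2(\Sigma,\cS\otimes\cH)$. Let $\cD$ be the space of compactly supported elements of $\Dom\Dsl\cap\Dom\Lambda$.

\begin{lemma}\label{DS}
Let $V$ be a norm-$C^1$ field of bounded self-adjoint operators on $\cS\otimes\cH$ that anticommute with Clifford multiplication, and put $W=\sigma\Lambda+V$. Suppose that a proper continuous function $r\geq0$ on $\Sigma$ satisfies
\[\|W_xv\|\geq r(x)\|v\|,\qquad\|\nabla V\|\leq C(1+r).\]
Then $Q=\Dsl+W$ is essentially self-adjoint on $\cD$. Its closure has compact resolvent and satisfies \textup{(ii)}.
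\end{lemma}

\begin{proof}
Choose smooth compactly supported functions $0\leq\chi_k\leq1$, equal to $1$ where $\rho\leq k$, with $\|d\chi_k\|_\infty\to0$. Since $\Sigma$ is complete, $\Dsl$ is self-adjoint. It anticommutes with $\sigma$. Diagonalising $\Lambda$, we see that $Q_0=\Dsl+\sigma\Lambda$ is self-adjoint on $\Dom\Dsl\cap\Dom\Lambda$, and the $\chi_k$ show that $\cD$ is a core for it. Let $\psi\in\Dom Q^*$. As $V$ is locally bounded, $\chi_k\psi\in\Dom Q_0^*=\Dom Q_0$, so $\chi_k\psi\in\cD$. Also $\chi_k\psi\to\psi$ in the graph norm of $Q^*$. Hence $Q$ is essentially self-adjoint.

In a local orthonormal frame $(v_j)$ we have $\Dsl V+V\Dsl=\sum_j\cl(v_j)\nabla_{v_j}V$, while $\sigma\Lambda$ anticommutes with $\Dsl$. So for $\psi\in\cD$,
\[|2\re\langle W\psi,\Dsl\psi\rangle|\leq C_1\|(1+r)\psi\|\,\|\psi\|\leq\tfrac12\|W\psi\|^2+C_2\|\psi\|^2.\]
This gives $\re\langle W\psi,Q\psi\rangle\geq-C_2\|\psi\|^2$ and
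\[\|\Dsl\psi\|^2+\tfrac12\|W\psi\|^2\leq\|Q\psi\|^2+C_2\|\psi\|^2,\]
which proves (ii).

Now let $\psi$ range over a set that is bounded in the graph norm. Then $r\psi$ is bounded, so $\chi_k\psi\to\psi$ uniformly. For fixed $k$, both $\Dsl\chi_k\psi$ and $\Lambda\chi_k\psi=\sigma(W-V)\chi_k\psi$ are bounded. The second bound lets us approximate $\chi_k\psi$ uniformly by its components along finitely many eigenvectors of $\Lambda$. By the first bound, Rellich's lemma applies to these components. So the set is precompact.
\end{proof}

In both applications of the lemma, the potential fails to be smooth at the origin. Smoothing it there is a bounded perturbation, and we do so without further comment.

\section{Hecke operators on equivariant $K$-homology}\label{sec:hecke}

\subsection{Definitions}
Fix $g$ in the commensurator of $\Gamma$, and let $G_0$ be the countable group generated by $\Gamma$ and $g$. Write
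\[\Gamma g^{-1}\Gamma=\bigsqcup_{i=1}^dg_i\Gamma,\qquad g_1=g^{-1},\qquad\gamma g_i=g_{\gamma(i)}t_i(\gamma)\quad\text{with }t_i(\gamma)\in\Gamma.\]
The classical Hecke operators on $H^1(\Gamma)$ and $H_1(\Gamma)$ are
\[(T_gc)(\gamma)=\sum_ic(t_i(\gamma)),\qquad T_g[\gamma]=\sum_i[t_i(\gamma)].\]
Put $M_g=(\Gamma\cap g\Gamma g^{-1})\backslash\h$. It has two finite coverings $\pi_g,\tau_g\colon M_g\to M$, induced by $x\mapsto x$ and $x\mapsto g^{-1}x$. For a Bianchi group they extend to the Borel--Serre compactifications, and $T_g=\tau_{g*}\pi_g^!$ on $H_2(\oM,\dM)$.

On $K$-groups, $T_g$ is the Kasparov product with a bimodule \cite[Section 2]{MS1}. For $C_0(M)$ the bimodule is $T_g^M=C_0(M_g)$, with left action through $\tau_g$, and with right action and inner product through $\pi_g$. For a $G_0$-algebra $B$ it is $T_g^\Gamma=(B\rtimes\Gamma)^d$. Here $b\in B$ acts on the $i$-th summand by $g_i^{-1}(b)$, and $u_\gamma$ maps the $i$-th summand to the $\gamma(i)$-th by $u_{t_i(\gamma)}$. These formulas are the same for full and reduced crossed products. Since the right module is free, $T_g$ takes an equivariant Fredholm module $(\cK,F)$ to $(\cK^d,\bigoplus F)$, with the actions just described.

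\subsection{Hecke equivariance}

\begin{lemma}\label{natural}
If $x\in KK_*^{G_0}(B,B')$ and $y\in K^*_\Gamma(B')$, then $T_g(x\otimes y)=x\otimes T_gy$.
\end{lemma}

\begin{proof}
Let $x=[E,F_1]$ and $y=[\cK,F_2]$, and let $(E\otimes\cK,F)$ be a Kasparov product. The map
\[(\zeta\otimes\psi)_i\mapsto(g_i^{-1}\zeta\otimes\psi)_i\]
is a unitary from $E\otimes_{B'}\cK^d$ to $(E\otimes_{B'}\cK)^d$. It intertwines the actions of $B$. It intertwines those of $\Gamma$ because $g_{\gamma(i)}^{-1}\gamma=t_i(\gamma)g_i^{-1}$. Under it, $\bigoplus F$ is a $\bigoplus F_2$-connection, and $F_1\otimes1$ becomes $\bigoplus_ig_i^{-1}F_1g_i\otimes1$. Each $g_i^{-1}F_1g_i$ is a locally compact perturbation of $F_1$. Such a perturbation does not affect the positivity condition of \cite{CS}, because a connection commutes with $\mathbb K(E)\otimes1$ modulo compacts, in the graded sense. So the cycle for $T_g(x\otimes y)$ is a Kasparov product of $x$ and $T_gy$.
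\end{proof}

\begin{lemma}\label{morita}
The Morita isomorphism $K^*(C_0(M))\cong K^*_\Gamma(C_0(\h))$ commutes with $T_g$.
\end{lemma}

\begin{proof}
The Morita bimodule $\mathcal M$ is a completion of $C_c(\h)$. So $T_g^\Gamma\otimes\mathcal M$ is a completion of $C_c(Y)$, where $Y=\{1,\dots,d\}\times\h$ and $\gamma(i,x)=(\gamma(i),t_i(\gamma)x)$. The algebra $C_0(\h)$ acts through the equivariant map $(i,x)\mapsto g_ix$. The right module structure and the inner product come from $(i,x)\mapsto\Gamma x$. The first copy of $\h$ identifies $\Gamma\backslash Y$ with $M_g$, and the two maps descend to $\tau_g$ and $\pi_g$. Thus $Y=\h\times_{M,\tau_g}M_g$, and the completion of $C_c(Y)$ is also $\mathcal M\otimes T_g^M$.
\end{proof}

\section{The Gysin sequence}\label{sec:gysin}

\begin{proof}[Proof of Theorem A]
The Poisson integral is a $G$-equivariant completely positive splitting of \eqref{ext}. So the extension has a class in $KK^G_1(C(\dH),C_0(\h))$, and it gives a six-term sequence in $K^*_\Gamma$. Since $\oH$ is contractible, the unit $\C\to C(\oH)$ is a $KK^\Gamma$-equivalence by Theorem \ref{gamma}. This and the Morita equivalence identify the groups with those in the statement. All maps involved are products with $G$-equivariant classes, so Lemmas \ref{natural} and \ref{morita} give Hecke equivariance.

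It remains to show that $K^1_\Gamma(C(\oH))\to K^1_\Gamma(C_0(\h))$ vanishes. We may tensor both algebras with $\cP$. Define $\mu\colon C(\oH)\otimes\cP\to\cP$ by $\mu(f\otimes b)(w)=f(y)b(w)$ for $w\in T_y\h$. It is a left inverse of the equivalence $\cP\to C(\oH)\otimes\cP$, so it is an equivalence. Hence it suffices to show that its restriction $\mu_0$ to $C_0(\h)\otimes\cP$ induces zero on $K^1_\Gamma(\cP)$.

Lift a generic vector field from $M$ to $\h$. Let $Z$ be its discrete zero set and $U=\h\setminus Z$. For $y\in U$ let $y_t\in\oH$, $0\leq t\leq\infty$, be the geodesic ray from $y$ in the direction of the field. Replacing $f(y)$ by $f(y_t)$ gives an equivariant homotopy from $\mu_0$ to $0$ on the ideal $C_0(\h)\otimes C_0(TU)$. So every class in the image of $\mu_0^*$ comes from the quotient $C_0(\h)\otimes C_0(T\h|_Z)$. The crossed product of this quotient is Morita equivalent to a direct sum of copies of $C_0(\R^{2n})$, whose $K^1$ vanishes.
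\end{proof}

\section{$K$-cycles for the group $C^*$-algebra}\label{sec:group}

\subsection{The index homomorphism}
Let $y\in K^1(\Cr)$ be given by a cycle with non-negative spectral projection $\Pi$. Define $\ind y\in\Hom(\Gamma,\Z)$ by
\[(\ind y)(\gamma)=\langle[u_\gamma],y\rangle=\mathrm{Index}(\Pi u_\gamma\Pi).\]
The compression of $z$ to the span of the $\delta_k$ with $k\leq0$ has index $1$. Hence $\ind a(c)=c$.

\begin{theorem}\label{groupiso}
For a Bianchi group, $[\gamma]\mapsto[u_\gamma]$ and $\ind$ are Hecke equivariant isomorphisms, and $\ind^{-1}=a$.
\end{theorem}

\begin{proof}
The compact $3$-manifold $\oM$ has non-empty boundary, so $B\Gamma$ is homotopy equivalent to a finite $2$-complex. Hence $K_0(B\Gamma)\cong\Z\oplus H_2(\Gamma)$ is free, and $K_1(B\Gamma)\cong H_1(\Gamma)$ is generated by loops. By naturality for the inclusion $\langle\gamma\rangle\subset\Gamma$, assembly sends the loop $\gamma$ to $\pm[u_\gamma]$. By Theorem \ref{gamma}, the map $[\gamma]\mapsto[u_\gamma]$ is thus a surjection between isomorphic finitely generated abelian groups. So it is bijective. Since $K_0(\Cr)$ is free, the UCT shows that $\ind$ is bijective too.

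On $T_g^\Gamma$, the unitary $u_\gamma$ acts as a permutation matrix times $\mathrm{diag}(u_{t_i(\gamma)})$. So $T_g[u_\gamma]=\sum_i[u_{t_i(\gamma)}]$. Associativity of the Kasparov product then gives $\ind T_gy=T_g\ind y$.
\end{proof}

\subsection{The operators $D_{c,s}$}
Here $n$ is arbitrary and $0<s<1$. For $y\in\h$ put $\rho_y=d(y,\cdot)$, and on $L^2(\wedge^*\h)$ define
\[D_y=d+d^*+\rho_y^s\,\hat\cl(d\rho_y),\]
where $\hat\cl$ is the sum of exterior and interior multiplication. Then $u_\gamma D_yu_\gamma^*=D_{\gamma y}$. At a point $x$, the vector $\rho_y^s\nabla\rho_y$ equals $-|w|^{s-1}w$ with $w=\exp_x^{-1}y$. The map $\exp_x^{-1}$ is $1$-Lipschitz and $w\mapsto|w|^{s-1}w$ is $s$-H\"older, so
\begin{equation}\label{holder}
\|D_y-D_{y'}\|\leq C\,d(y,y')^s.
\end{equation}
The Hessian of $\rho$ is bounded away from the origin. Hence Lemma \ref{DS} applies to $D_0$, with $\cH=\C$, $\Lambda=0$ and $r=\|V\|$. The potential is a positive rescaling of the dual Dirac cycle, and (i) holds for smooth compactly supported $\zeta$. So $D_0$ represents $\gamma_\h$.

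Let $c\colon\Gamma\to\Z$ be surjective and choose $t$ with $c(t)=1$. The Hilbert space $E\otimes_{C^*_r(\ker c)}L^2(\wedge^*\h)$ of \cite{MS1} is the induced representation $\bigoplus_{k\in\Z}t^k\otimes L^2(\wedge^*\h)$. The operator $D_{c,s}$ acts on the $k$-th summand by $-k\sigma+D_0$. To be \emph{$(1-s)$-unbounded} means to satisfy the axioms of a spectral triple, except that commutators need only be bounded after multiplication, on either side, by $(1+D_{c,s}^2)^{-s/2}$.

\begin{proposition}\label{Dcs}
The operator $D_{c,s}$ defines a $(1-s)$-unbounded Fredholm module over $\Cr$, and its class is $a(c)$.
\end{proposition}

\begin{proof}
The unitary $t^k\otimes\psi\mapsto\delta_k\otimes u_{t^k}\psi$ turns the action of $\gamma$ into $z^{c(\gamma)}\otimes u_\gamma$. It turns $D_{c,s}$ into $\bigoplus_kX_k$, where $X_k=-k\sigma+D_{t^k0}$. Each $X_k$ has compact resolvent and $X_k^2\geq k^2$, so the sum has compact resolvent. By \eqref{holder}, the commutator with $\gamma$ has norm $O((1+|k|)^s)$ on the $k$-th summand. This proves the first claim.

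Put $X_k'=-k\sigma+D_0$. Then $\bigoplus_kX_k'$ represents $a(c)\otimes\gamma_\h=a(c)$, and $\|X_k-X_k'\|\leq C|k|^s$. Apply the resolvent identity in the formula
\[X(1+X^2)^{-1/2}=\frac2\pi\int_0^\infty\re\big(X+i\sqrt{1+\lambda^2}\big)^{-1}d\lambda.\]
It shows that the bounded transforms of $X_k$ and $X_k'$ differ by a compact operator of norm at most $C|k|^s(1+k^2)^{-1/2}$. This tends to zero, so the two sums define the same class.
\end{proof}

Theorem \ref{groupiso} and Proposition \ref{Dcs} prove Theorem B.

\section{$K$-cycles from surfaces in Bianchi manifolds}\label{sec:surfaces}

\begin{proof}[Proof of Theorem C]
The one-point compactification $M^+=\oM/\dM$ is a finite connected complex of dimension $3$. So $c_1\colon K_0(C_0(M))\to H^2(\oM,\dM)$ is an isomorphism. The group $K_1(C_0(M))$ is an extension of $H^1(M^+)$ by $H^3(M^+)=\Z$, hence free. The group $H_2(\oM,\dM)\cong H^1(\Gamma)$ is free as well. The UCT therefore gives an isomorphism
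\[\kappa\colon K^0(C_0(M))\to H_2(\oM,\dM),\qquad\langle\xi,y\rangle=\langle c_1(\xi),\kappa(y)\rangle.\]

Let $N$ be a compact oriented surface and $\varphi\colon N\to\oM$ a map with $\varphi^{-1}(\dM)=\partial N$. Give $\intN$ any complete metric and any spin structure. For $\xi\in K_0(C_0(M))$, the class $\varphi^*\xi$ has rank zero. On each component of $\intN$ it is thus a multiple of the Bott class of a disc, and the multiple is its Chern number. The Bott class pairs to $1$ with the Dirac operator. Hence
\begin{equation}\label{kappa}
\kappa(\varphi_*[\Dsl_{\intN}])=\varphi_*[N].
\end{equation}
Every class in $H_2(\oM,\dM)\cong[\oM,S^1]$ is represented by a properly embedded surface, namely a regular level set. The induced metric on its interior is complete. By \eqref{kappa}, the map in Theorem C is well defined and equals $\kappa^{-1}$.

Finally put $N_g=\pi_g^{-1}(N)$. Then $T_g^M\otimes_{C_0(M)}L^2(\intN,\cS)=L^2(\intN_g,\cS)$, with $C_0(M)$ acting through $\tau_g$. The lifted Dirac operator satisfies (i) for smooth compactly supported $\zeta$, and (ii) is trivial because $D_1=0$. So $T_g[\Dsl_{\intN}]=\tau_{g*}[\Dsl_{\intN_g}]$. By \eqref{kappa}, its image under $\kappa$ is $\tau_{g*}[N_g]=T_g[N]$.
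\end{proof}

\section{The extension class and the hypersingular operator}\label{sec:ext}

Put $m=n-1$, and let $\nu$ be the normalised round measure on $\dH$. The Poisson kernel, the harmonic measure and the visual metric at $x\in\h$ are
\[P_x(\xi)=\frac{1-|x|^2}{|x-\xi|^2},\qquad\nu_x=P_x^m\nu,\qquad d_x(\xi,\eta)=P_x(\xi)^{1/2}P_x(\eta)^{1/2}|\xi-\eta|.\]
Each $\nu_x$ is a probability measure, and $g\in G$ carries $(\nu_x,d_x)$ to $(\nu_{gx},d_{gx})$. The module $L^2(T_1\h,\nu_x)$ consists of the $C_0$-sections of the field $L^2(\dH,\nu_x)$. On its fibres,
\[\Delta_x\psi(\xi)=\int\frac{\psi(\xi)-\psi(\eta)}{d_x(\xi,\eta)^m}\,d\nu_x(\eta),\qquad p_x\psi=\int\psi\,d\nu_x.\]

Multiplication by $e_x=P_x^{m/2}$ identifies each fibre with $\cH=L^2(\dH,\nu)$, and the module with $C_0(\h,\cH)$. We work in this picture from now on. The group acts by $(g\Psi)(x)=U_g\Psi(g^{-1}x)$, where $U_g\psi=e_{g0}\cdot(\psi\circ g^{-1})$. The operator $p_x$ is the projection onto the unit vector $e_x$, and
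\begin{equation}\label{homog}
U_g\Delta_xU_g^*=\Delta_{gx},\qquad U_gp_xU_g^*=p_{gx}.
\end{equation}

\begin{lemma}\label{harmonic}
Let $f$ be a Lipschitz function on $\dH$.
\begin{enumerate}
\item[(a)] $\Delta_0$ is essentially self-adjoint on Lipschitz functions. It is non-negative, has compact resolvent and annihilates constants. The commutator $[\Delta_0,f]$ is bounded.
\item[(b)] $\Delta_x-\Delta_0$ is a bounded multiplication operator. The maps $x\mapsto\Delta_x-\Delta_0$ and $x\mapsto p_x$ are smooth in norm, and their derivatives are bounded for the hyperbolic metric.
\item[(c)] $\|[p_x,f]\|\leq8\Lip(f)\,e^{-\rho(x)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral $\int|\xi-\eta|^{1-m}d\nu(\eta)$ is a finite constant. So $\Delta_0$ is a bounded map from Lipschitz functions to continuous functions, and it is symmetric. By Schur's test, the kernel $(f(\xi)-f(\eta))|\xi-\eta|^{-m}$ of $[\Delta_0,f]$ defines a bounded operator.

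By $O(n)$-invariance, $\Delta_0$ acts on spherical harmonics of degree $k$ by a scalar $\lambda_k$. Let $Z_k$ be the zonal harmonic with $Z_k(\xi)=1=\sup|Z_k|$. Evaluating $\Delta_0Z_k$ at $\xi$ gives
\[\lambda_k=\int\frac{1-Z_k(\eta)}{|\xi-\eta|^m}\,d\nu(\eta),\]
with non-negative integrand. The $Z_k$ are bounded and orthogonal, so they tend weakly to zero. Hence $\liminf\lambda_k\geq\int_{|\xi-\eta|>\epsilon}|\xi-\eta|^{-m}d\nu(\eta)$ for every $\epsilon>0$, and so $\lambda_k\to\infty$.

(b) In the trivialisation,
\[\Delta_x\psi(\xi)=\int\frac{\psi(\xi)e_x(\eta)/e_x(\xi)-\psi(\eta)}{|\xi-\eta|^m}\,d\nu(\eta)=\Delta_0\psi(\xi)-\frac{(\Delta_0e_x)(\xi)}{e_x(\xi)}\,\psi(\xi).\]
The map $x\mapsto e_x$ is smooth with values in Lipschitz functions, which gives smoothness. By \eqref{homog}, the norms of the two derivatives are $G$-invariant functions on $\h$. They are therefore constant.

(c) Let $\xi_x$ be a point of $\dH$ nearest to $x$ in the Euclidean metric, so that $|\xi-\xi_x|\leq2|\xi-x|$. Then
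\[\|[p_x,f]\|\leq2\|(f-f(\xi_x))e_x\|\leq4\Lip(f)\Big(\int|\xi-x|^2P_x^m\,d\nu\Big)^{1/2}.\]
The integral equals $(1-|x|^2)\int P_x^{m-1}d\nu$. By H\"older's inequality it is at most $1-|x|^2\leq4e^{-\rho(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $F=2p-1$. Since $\Delta_xp_x=0$, we have
\begin{equation}\label{absS}
S_x=F_x(\Delta_x+\rho(x)),\qquad|S_x|=\Delta_x+\rho(x).
\end{equation}
By Lemma \ref{harmonic}, $x\mapsto(S_x\pm i)^{-1}$ is a norm-continuous family of compact operators. By \eqref{absS} it vanishes at infinity. So $S$ is self-adjoint and regular with compact resolvent. For Lipschitz $f$, the commutator $[S,f]=-[\Delta_0,f]+2\rho[p,f]$ is bounded, by the same lemma. By \eqref{homog}, $gSg^{-1}-S=(\rho\circ g^{-1}-\rho)F$, which is bounded and norm-continuous in $g$.

By \eqref{absS}, the bounded transform of $S$ is a compact perturbation of $F$. The range of $p$ is equivariantly isomorphic to $C_0(\h)$, and $pfp$ acts on it by the Poisson integral $x\mapsto\int f\,d\nu_x$. This function extends continuously to $\oH$ with boundary values $f$. So the extension determined by the cycle is \eqref{ext}.
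\end{proof}

\section{$K$-cycles for the boundary crossed product}\label{sec:boundary}

\subsection{The Dolbeault splitting}
Let $\Gamma$ be a Bianchi group, so that $G_0\subset\mathrm{PSL}_2(\C)$ acts holomorphically on $\dH$. The Hilbert space $\cK=L^2(\wedge^{0,*}\dH)$ is graded by degree. It carries a unitary representation $R$ of $G_0$. On $(0,1)$-forms, $R_h$ is pull-back by $h^{-1}$. On functions, it is pull-back by $h^{-1}$ times the square root of the Jacobian. Put
\[\Theta=\log(1+\eth^2),\qquad D_\partial=\sgn(\eth)\,\Theta.\]

\begin{lemma}\label{dolbeault}
The pair $(\cK,D_\partial)$ is an even unbounded cycle. Its class $\dol\in KK^{G_0}(C(\dH),\C)$ has index $1$.
\end{lemma}

\begin{proof}
The operator $D_\partial$ is odd and self-adjoint with compact resolvent. Its kernel is that of $\eth$. This consists of the constants, because $H^{0,1}(\mathbf P^1)=0$.

Let $w$ be some $R_h$, or $e^{if}$ with $f$ real and smooth. These unitaries generate a dense subalgebra of the crossed product. Since $\bar\partial$ commutes with holomorphic pull-back, $w\eth w^*$ is a first-order operator whose principal symbol is a positive multiple of that of $\eth$. This has two consequences. First, the order zero pseudodifferential operators $\sgn(w\eth w^*)$ and $\sgn(\eth)$ have the same principal symbol \cite{Se}, so their difference has order $-1$. Second, the elliptic estimate gives
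\[C^{-1}(1+\eth^2)\leq w(1+\eth^2)w^*\leq C(1+\eth^2)\]
as quadratic forms. The logarithm is operator monotone, so $w\Theta w^*$ and $\Theta$ have the same domain and differ by an operator of norm at most $\log C$. Therefore
\[wD_\partial w^*-D_\partial=\sgn(w\eth w^*)\,(w\Theta w^*-\Theta)+\big(\sgn(w\eth w^*)-\sgn(\eth)\big)\Theta\]
is bounded.
\end{proof}

Let $f\in C(\dH)$ act on $\ell^2(\Z)\otimes\cK$ by $1\otimes f$, and let $u_\gamma$ act by $z^{c(\gamma)}\otimes R_\gamma$. Then $Q_c=L\otimes\sigma+1\otimes D_\partial$ is the exterior product cycle. So it defines a spectral triple over $A$, with $[Q_c]=\dol\otimes a(c)$.

\begin{proposition}\label{split}
The map $K^*(\Cr)\to K^*(A)$, $y\mapsto\dol\otimes y$, is Hecke equivariant. Its composite with $i^*$ is bijective in both degrees, and is the identity in odd degree.
\end{proposition}

\begin{proof}
Hecke equivariance is Lemma \ref{natural}. The composite is multiplication by $x=i^*\dol\in KK^\Gamma(\C,\C)$. This class has index $1$, so it is invertible by Theorem \ref{gamma}. The index identifies $KK^{\Z}(\C,\C)=K^0(C(S^1))$ with $\Z$, so $x$ restricts to $1$ on every cyclic subgroup of $\Gamma$. Hence $\ind(x\otimes y)=\ind y$ for odd $y$, and $x\otimes y=y$ by Theorem \ref{groupiso}.
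\end{proof}

\subsection{The product with a hypersurface}
Here $n$ is arbitrary. Let $\Sigma\subset\h$ be the preimage of $\intN$. It is a closed $\Gamma$-invariant subset. The Morita isomorphism takes $[\Dsl_{\intN}]$ to $[\Dsl_\Sigma]\in K^*_\Gamma(C_0(\h))$. The trivialisation of Section \ref{sec:ext} identifies
\[L^2(T_1\h)\otimes_{C_0(M)}L^2(\intN,\cS)=L^2(\Sigma,\cS\otimes\cH).\]
As in \cite[Section 8]{MS1}, $\nabla$ is the trivial connection in this trivialisation. Thus $Q_N=\Dsl_\Sigma+\sigma S$. If $\dim\Sigma$ is odd, we use the usual convention for a product of two odd cycles: $\cS$ is doubled, and $\Dsl_\Sigma$, $\sigma$ and the grading of the product are formed with the three Pauli matrices.

\begin{proposition}\label{product}
The operator $Q_N$ defines a spectral triple over $A$, and $[Q_N]=\partial[\Dsl_{\intN}]$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{DS} with $\Lambda=-\Delta_0$, $V=\sigma(S+\Delta_0)$ and $r=\rho$, so that $W=\sigma S$. The lower bound for $W$ is \eqref{absS}. By Lemma \ref{harmonic}(b),
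\[dS=-d\Delta+(2p-1)\,d\rho+2\rho\,dp\]
has norm at most $C(1+\rho)$. So $Q_N$ is self-adjoint, has compact resolvent and satisfies (ii).

Lipschitz functions on $\dH$ and the unitaries $u_\gamma$ preserve $\cD$ and commute with $\Dsl_\Sigma$. Their commutators with $\sigma S$ are bounded by Theorem D. Hence we have a spectral triple.

For $\zeta$ in the algebraic tensor product $C_c^\infty(\h)\odot\Dom\Delta_0$,
\[Q_NC_\zeta-C_\zeta\Dsl_\Sigma=C_{S\zeta}\,\sigma+\sum_jC_{\partial_{v_j}\zeta}\cl(v_j),\]
which is bounded. Together with its adjoint, this gives (i). So $Q_N$ represents $[S]\otimes[\Dsl_\Sigma]$, which is $\partial[\Dsl_{\intN}]$ by Theorem D.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem E]
In odd degree $i^*$ is onto, by Theorem A. For a Bianchi group, $i^*[Q_c]=a(c)$ by Proposition \ref{split}. This proves (1). Part (2) is Proposition \ref{product}.

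By Proposition \ref{split}, $i^*$ is also onto in even degree. So $\partial\colon K^0(C_0(M))\to K^1(A)$ is injective, and
\[K^1(\Cr)\oplus K^0(C_0(M))\to K^1(A),\qquad(y,y')\mapsto\dol\otimes y+\partial y'\]
is an isomorphism. It is Hecke equivariant by Proposition \ref{split} and Theorem A. Composing it with the isomorphisms of Theorems B and C gives the map in (3).
\end{proof}

\subsection{No commuting extension}
The last result is not used above. It justifies the form of Theorem E(1). Since $\ind[D_{c,s}]=c\neq0$, it rules out the extension asserted in \cite[Section 4]{MS1}.

\begin{proposition}\label{nogo}
Let $\Gamma$ be a Bianchi group. If an odd unbounded Fredholm module $(A,\cK,D)$ has $C(\dH)$ commuting with $D$, then $\ind i^*[D]=0$.
\end{proposition}

\begin{proof}
The algebra $C(\dH)$ preserves the finite-dimensional eigenspaces of $D$. So $\cK=\bigoplus_{\xi\in\dH}\cK_\xi$ is a sum of joint eigenspaces, with $u_\gamma\cK_\xi=\cK_{\gamma\xi}$. The non-negative spectral projection $\Pi$ is block diagonal. Let $b_\gamma(\xi)$ be the relative index of the projections $u_\gamma\Pi u_\gamma^*$ and $\Pi$ on $\cK_\xi$. Their difference is compact, so it has norm less than $1$ on all but finitely many blocks. Thus $b_\gamma$ has finite support. By additivity of the relative index, $b$ is a $1$-cocycle with values in the permutation module $\Z[\dH]$. Moreover $\sum_\xi b_\gamma(\xi)=\pm\mathrm{Index}(\Pi u_\gamma\Pi)$.

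It is therefore enough to show that $H^1(\Gamma,\Z[\dH])=0$. As $\Gamma$ is finitely generated, we may treat one orbit at a time. Lefschetz duality gives $H^1(\Gamma,\Z[\Gamma/\Gamma_\xi])\cong H_2(Y,\partial Y)$, where $Y$ is the cover of $\oM$ with fundamental group the stabiliser $\Gamma_\xi$. If $\xi$ is not a cusp, then $\Gamma_\xi$ is trivial or cyclic loxodromic. In that case $H_2(Y)=0$ and $\partial Y$ is a union of planes. If $\xi$ is a cusp, then $\partial Y$ consists of planes and one torus, whose inclusion in $Y$ is a homotopy equivalence. In both cases $H_2(Y,\partial Y)=0$.
\end{proof}

\end{document}
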